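\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Criticality, Recoloring, and a Short Proof of a List Coloring Bound for Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A graph $M$ with $\chi(M)=k$ is strong $k$-chromatic-choosable if it can be colored from any lists of size $k-1$ that are not all equal. Kaul and Mudrock proved that such a graph satisfies $\chi_\ell(M \square H) \leq k+\rho-1$ whenever $|E(M)| \leq (k-2)|V(M)|$ and $H$ has a Hamilton path along which every vertex has at most $\rho \geq 1$ earlier neighbors. Their proof combines results of Akbari, Mirrokni, and Sadjad on unique list colorability with a strengthened induction. We give a self-contained proof, about a page long, whose only tool is Lagrange interpolation. The induction is on the theorem itself: if a coloring does not extend to the last copy of $M$, then the preceding copy can be recolored, and any such recoloring extends. A one-paragraph greedy version of the argument gives their generalization to $(M,\rho)$-Cartesian accommodating graphs. We also observe that the bound is already sharp for every $\rho$ when $H$ has a Hamilton path.
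\end{abstract}

\section{Introduction}\label{intro}

Graphs in this note are finite, simple, and nonempty, and undefined terms are as in West~\cite{W01}. List coloring goes back to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ET79}. A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a finite set $L(v)$ of colors. It is a \emph{$k$-assignment} if these sets all have size $k$, and it is \emph{constant} if they are all equal. A \emph{proper $L$-coloring} picks a color from each list so that adjacent vertices get different colors, and $G$ is \emph{$L$-colorable} if this is possible. The \emph{list color function} $P_\ell(G,k)$ is the least number of proper $L$-colorings over all $k$-assignments $L$. The \emph{list chromatic number} $\chi_\ell(G)$ is the least $k$ with $P_\ell(G,k)>0$. It is never smaller than the chromatic number $\chi(G)$.

\subsection{Criticality and Chromatic-Choosability}

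Following Kaul and Mudrock~\cite{KM21}, we call $M$ \emph{strong $k$-chromatic-choosable} if $\chi(M)=k$ and $M$ is $L$-colorable for each non-constant $(k-1)$-assignment $L$. The notion extends the strong $k$-critical graphs of Stiebitz, Tuza, and Voigt~\cite{ST09}. Complete graphs and odd cycles are the basic examples, and many others appear in~\cite{BK24,KM21}. Such a graph satisfies the \emph{edge condition} if
$$|E(M)| \leq (k-2)|V(M)|.$$
This condition cannot hold when $k=1$. So we assume $k \geq 2$ throughout, which means that $M$ has an edge.

\subsection{Cartesian Products}

The \emph{Cartesian product} $M \square H$ consists of one copy $M_w$ of $M$ for each $w \in V(H)$, together with edges joining the corresponding vertices of $M_w$ and $M_{w'}$ whenever $ww' \in E(H)$. We write $(v,w)$ for the vertex of $M_w$ that corresponds to $v \in V(M)$.

Suppose $V(H)$ can be ordered so that each vertex has at most $\rho$ earlier neighbors. Borowiecki, Jendrol, Kr\'al, and Mi\v{s}kuf~\cite{BJ06} proved that $\chi_\ell(M \square H) \leq \chi_\ell(M)+\rho$ for every graph $M$. The main theorem of~\cite{KM21} saves one color.

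\begin{thm}[\cite{KM21}] \label{thm: main}
Suppose $M$ is strong $k$-chromatic-choosable and satisfies the edge condition. Suppose $\rho \geq 1$ and $H$ has a Hamilton path $w_1, \ldots, w_m$ along which each vertex has at most $\rho$ earlier neighbors in $H$. Then $\chi_\ell(M \square H) \leq k+\rho-1$.
\end{thm}

The only earlier proof of Theorem~\ref{thm: main} that we know is the original one. (The cases in which $M$ is an odd cycle or a complete graph are also treated in~\cite{KM19}, by way of the Alon--Tarsi number.) That proof first shows that $M$ has two colorings from every non-constant $(k-1)$-assignment. For this it quotes two results of Akbari, Mirrokni, and Sadjad~\cite{AM06}, one for equality in the edge condition and one for strict inequality. It then runs an induction on a stronger statement, which carries along two colorings of the product that differ only on the last copy of $M$. The extensions in~\cite{KM21} to second factors without a Hamilton path use two further lemmas, one of which is another strengthened induction.

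\subsection{Outline and an Open Question}

We keep two ideas from~\cite{KM21}: a copy of $M$ can be colored in more than one way, and at most one of these ways obstructs the next copy. Both the proofs of these facts and the way they are combined become simpler.

In Section~\ref{scc} we prove the second fact by reading the obstructing coloring off the intersection of two lists. In Section~\ref{unique} we prove the first in the form ``the number of colorings is never exactly one.'' A single interpolation identity replaces both results quoted from~\cite{AM06}, and there are no cases. In this form the fact makes no reference to non-constant lists. One coloring is enough to produce another, so the induction has nothing extra to carry. Theorem~\ref{thm: main} then follows in a few lines in Section~\ref{product}. Its whole proof consists of Lemmas~\ref{lem: bad} and~\ref{lem: two} and those lines.

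The remaining results are supplements. In Section~\ref{product} we show that Theorem~\ref{thm: main} is itself sharp for every $\rho$, and in Section~\ref{beyond} we derive the more general upper bounds of~\cite{KM21} from the same two lemmas.

The edge condition enters only through Lemma~\ref{lem: two}. Kaul and Mudrock asked whether it is needed for the existence of two colorings. We do not settle that question or the following companion to it.

\vspace{5mm}
\noindent {\bf Question:} For $k \geq 4$, does Theorem~\ref{thm: main} hold without the edge condition?

\section{Obstructing a Strongly Chromatic-Choosable Graph}\label{scc}

Let $L$ be a list assignment for $M$, and let $c$ be a proper coloring of $M$ whose colors need not come from $L$. We write $L-c$ for the list assignment $v \mapsto L(v)-\{c(v)\}$. These are the lists left on a copy of $M$ once an adjacent copy has been colored by $c$.

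\begin{lem} \label{lem: bad}
Suppose $M$ is strong $k$-chromatic-choosable and $|L(v)| \geq k$ for each $v \in V(M)$. Then $M$ is $(L-c)$-colorable for all but at most one proper coloring $c$ of $M$. In particular, $M$ is $L$-colorable.
\end{lem}

\begin{proof}
Fix an edge $xy$ of $M$, and suppose $M$ is not $(L-c)$-colorable. However we shrink the lists of $L-c$ to size $k-1$, the result admits no proper coloring, so it is constant. A list with more than $k-1$ colors could be shrunk in two ways while the other lists are held fixed, and the two results could not both be constant. So all the lists of $L-c$ equal one set $A$ of size $k-1$, and $L(v)=A \cup \{c(v)\}$ for every $v$.

Since $c(x) \neq c(y)$, we have $A = L(x) \cap L(y)$. Thus $c(v)$ is the only color of $L(v)$ outside $L(x) \cap L(y)$, and $c$ is determined by $L$.
\end{proof}

\section{Second Colorings and the Edge Condition}\label{unique}

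The next lemma can be deduced from~\cite{AM06}. We prove it directly, using the graph polynomial of~\cite{AT92} and the known coefficient formula of Schauz~\cite{S08}, Laso\'n~\cite{L10}, and Karasev and Petrov~\cite{KP12}, whose short derivation we include. The graph polynomial was applied to unique list colorings earlier by Dinitz and Martin~\cite{DM95}, and a formula of this type was applied to them by Hefetz~\cite{H11}.

\begin{lem} \label{lem: two}
Let $r \geq 1$, and let $G$ be a graph with $\chi(G)>r$ and $|E(G)| \leq (r-1)|V(G)|$. If $|L(v)| \geq r$ for each $v \in V(G)$, then $G$ does not have exactly one proper $L$-coloring.
\end{lem}

\begin{proof}
A unique coloring stays unique when we delete from each list colors not used at that vertex. So we may assume that $L$ is an $r$-assignment, and we take the colors to be real numbers.

For a set $S$ of $r$ numbers and $a \in S$, let $\lambda_S(a)=\prod_{b \in S-\{a\}}(a-b)^{-1}$. For $0 \leq j \leq r-1$, Lagrange interpolation gives $x^j=\sum_{a \in S} a^j\lambda_S(a)\prod_{b \in S-\{a\}}(x-b)$. Comparing coefficients of $x^{r-1}$ yields
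\begin{equation} \label{eq: lagrange}
\sum_{a \in S} a^j \lambda_S(a) =
\begin{cases}
0 & \text{if } j<r-1\\
1 & \text{if } j=r-1.
\end{cases}
\end{equation}
Let $V(G)=\{1,\ldots,n\}$, and let $f$ be the product of $x_u-x_v$ over all edges $uv$ with $u<v$. For any sets $S_1,\ldots,S_n$ of size $r$, consider
\begin{equation} \label{eq: sum}
\sum_{(a_1,\ldots,a_n) \in S_1 \times \cdots \times S_n} f(a_1,\ldots,a_n)\prod_{v=1}^n \lambda_{S_v}(a_v).
\end{equation}
A monomial $\prod_v x_v^{j_v}$ of $f$ contributes its coefficient times $\prod_v \sum_{a \in S_v} a^{j_v}\lambda_{S_v}(a)$. Since $\sum_v j_v=|E(G)| \leq (r-1)n$, either some $j_v$ is less than $r-1$ or every $j_v$ equals $r-1$. By~(\ref{eq: lagrange}), the sum~(\ref{eq: sum}) is therefore the coefficient of $\prod_v x_v^{r-1}$ in $f$, whatever the sets $S_v$ are.

The nonzero terms of~(\ref{eq: sum}) correspond to the proper colorings from the lists $S_v$. When $S_1=\cdots=S_n$ there are none, because $\chi(G)>r$. So the sum is always zero, and it cannot have exactly one nonzero term when $S_v=L(v)$ for each $v$.
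\end{proof}

With $r=k-1$, Lemma~\ref{lem: two} applies to every strong $k$-chromatic-choosable graph that satisfies the edge condition.

\medskip

{\bf Remark:} Although we will not need this, the hypothesis $\chi(G)>r$ can be dropped when $r \geq 2$. Take the colors in an infinite field whose characteristic is a prime divisor of $r$. The evaluation of~(\ref{eq: sum}) is unchanged. The operator $\sum_v \partial/\partial x_v$ annihilates each factor of $f$, so $f=\sum_v \partial(x_1f)/\partial x_v$. In each of these derivatives the coefficient of $\prod_u x_u^{r-1}$ is $r$ times a coefficient of $x_1f$, so~(\ref{eq: sum}) is again zero. Hence a graph with a unique coloring from some $r$-assignment, $r \geq 2$, has $|E(G)|>(r-1)|V(G)|$. Eslahchi, Ghebleh, and Hajiabolhassan~\cite{EG02} proved the weak inequality and suggested that it should be strict.

\section{Coloring the Cartesian Product}\label{product}

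Suppose $M \square H$ has a $(k+\rho-1)$-assignment and some copies of $M$ have been colored. The \emph{available list} of an uncolored vertex consists of the colors in its list that appear on none of its neighbors. If $M_w$ is uncolored and at most $t$ neighbors of $w$ have colored copies, then each available list on $M_w$ has at least $k+\rho-1-t$ colors.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We use induction on $m$. The case $m=1$ is the last statement of Lemma~\ref{lem: bad}. Let $m \geq 2$, and fix a $(k+\rho-1)$-assignment for $M \square H$. Color $M \square (H-w_m)$ by the induction hypothesis, and then erase the colors on $M_{w_{m-1}}$.

The available lists on $M_{w_{m-1}}$ have at least $k-1$ colors, and they admit the proper coloring just erased. By Lemma~\ref{lem: two} they admit a second one. Since $w_{m-1}$ is one of the at most $\rho$ neighbors of $w_m$, the available lists on $M_{w_m}$ have at least $k$ colors. By Lemma~\ref{lem: bad}, one of our two colorings of $M_{w_{m-1}}$ leaves $M_{w_m}$ colorable. Using it, we complete the coloring of $M \square H$.
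\end{proof}

For $\rho=1$ the bound is attained, since $\chi(M)=k$. For larger $\rho$, sharpness is obtained in~\cite{KM21} by enlarging the class of second factors and then building examples recursively. Both steps can be avoided by adding edges to the complete bipartite examples of Borowiecki et al.~\cite{BJ06}. The lists below follow their construction.

\begin{pro} \label{pro: sharp}
For each $M$ as in Theorem~\ref{thm: main} and each $\rho \geq 2$, some $H$ as in Theorem~\ref{thm: main} has $\chi_\ell(M \square H)=k+\rho-1$.
\end{pro}

\begin{proof}
Choose pairwise disjoint sets $A,B_1,\ldots,B_{\rho-1}$ with $|A|=k-1$ and $|B_i|=k+\rho-2$. Start with a clique $y_1,\ldots,y_{\rho-1}$, and give every vertex of $M_{y_i}$ the list $B_i$. For each way $\phi$ of choosing colors from these lists on all of these copies, add a vertex $z_\phi$ adjacent to the whole clique, and give $(v,z_\phi)$ the list
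$$A \cup \{\phi(v,y_1),\ldots,\phi(v,y_{\rho-1})\}.$$
Finally, link the vertices $z_\phi$ into a path, and call the resulting graph $H$. The clique followed by this path is a Hamilton path along which each vertex has at most $\rho$ earlier neighbors.

All lists have size $k+\rho-2$. A proper coloring from them would restrict to some $\phi$, and it would then color $M_{z_\phi}$ from $A$. This is impossible since $\chi(M)=k$. So $\chi_\ell(M \square H) \geq k+\rho-1$, and Theorem~\ref{thm: main} gives equality.
\end{proof}

\section{The List Color Function and More General Second Factors}\label{beyond}

\subsection{A Greedy Version of the Proof}

Let $\rho \geq 1$, and suppose $V(H)$ is ordered so that the number $\eta(w)$ of earlier neighbors of each vertex $w$ is at most $\rho$. Call $w$ \emph{full} if $\eta(w)=\rho$. Each full vertex is a \emph{child} of the last of its earlier neighbors, and other vertices are not children of any vertex.

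\begin{thm} \label{thm: greedy}
Suppose $M$ is strong $k$-chromatic-choosable and satisfies the edge condition. Suppose each full vertex of $H$ has at most one child, and each other vertex $w$ has fewer than $P_\ell(M,k+\rho-1-\eta(w))$ children. Then $\chi_\ell(M \square H) \leq k+\rho-1$. If no full vertex has a child, the edge condition may be omitted.
\end{thm}

\begin{proof}
Fix a $(k+\rho-1)$-assignment. We color the copies of $M$ in order, making sure that each uncolored copy, taken alone, remains colorable from its available lists. This holds at the start by Lemma~\ref{lem: bad}. Let $M_w$ be the next copy. If $w$ is not full, then $M_w$ has at least $P_\ell(M,k+\rho-1-\eta(w))$ proper colorings from its available lists. If $w$ is full, then it has at least one, and under the edge condition at least two by Lemma~\ref{lem: two}. In every case $M_w$ has more colorings than $w$ has children. Each child has exactly $\rho-1$ neighbors with colored copies, so by Lemma~\ref{lem: bad} at most one coloring of $M_w$ makes its copy uncolorable. Give $M_w$ a coloring that does this to no child. Any other later neighbor of $w$ now has at most $\rho-1$ neighbors with colored copies, so its copy is still colorable by Lemma~\ref{lem: bad}. The remaining uncolored copies are unaffected.
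\end{proof}

For example, take $\rho=1$ and order a star with its center first. We get $\chi_\ell(M \square K_{1,s})=k$ for $s<P_\ell(M,k)$, with no edge condition. Under the edge condition, ordering by distance from the center gives the same conclusion for every subdivision of such a star. Both results are from~\cite{KM21}.

\subsection{Cartesian Accommodating Graphs}

Let $\rho \geq 1$. Kaul and Mudrock call $H$ \emph{$(M,\rho)$-Cartesian accommodating} if $V(H)$ has a partition into independent sets $I_1,\ldots,I_s$ with the following properties. Each $w \in I_j$ has $\eta(w) \leq \rho$ neighbors in $I_1 \cup \cdots \cup I_{j-1}$, and with $F=\{w : \eta(w)=\rho\}$:
\begin{enumerate}
\item[(1)] for $j \geq 2$, each vertex of $I_j \cap F$ has a neighbor in $I_{j-1}$;
\item[(2)] for $j<s$, the number of neighbors that $w \in I_j$ has in $I_{j+1} \cap F$ is at most $1$ if $w \in F$, and is less than $P_\ell(M,k+\rho-1-\eta(w))$ otherwise.
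\end{enumerate}
Their generalization of Theorem~\ref{thm: main} now follows.

\begin{cor}[\cite{KM21}] \label{cor: general}
If $M$ is strong $k$-chromatic-choosable and satisfies the edge condition, then $\chi_\ell(M \square H) \leq k+\rho-1$ for every $(M,\rho)$-Cartesian accommodating graph $H$.
\end{cor}

\begin{proof}
List the vertices of $I_1$, then those of $I_2$, and so on. Since these sets are independent, the two meanings of $\eta$ agree, and $F$ is the set of full vertices. By~(1), the children of a vertex of $I_j$ are among its neighbors in $I_{j+1} \cap F$. So~(2) gives the hypothesis of Theorem~\ref{thm: greedy} for $j<s$. The vertices of $I_s$ have no children, and $P_\ell(M,t)>0$ for $t \geq k$ by Lemma~\ref{lem: bad}, so they satisfy the hypothesis as well.
\end{proof}

\end{document}
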